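\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\on}{\triangleright}

\title{Exceptional times for percolation\\ from box crossings alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Schramm and Steif that dynamical
critical site percolation on the triangular lattice has times at which an
infinite cluster exists. The only results about percolation that we assume are
the Harris inequality and the Russo--Seymour--Welsh theorem. We use no conformal
invariance, critical exponents, pivotal estimates or separation of arms. The
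second moment scheme of Schramm and Steif is retained, and its two difficult
inputs are replaced. Their radial exploration gives way to a search for closed
interfaces along a random ray. The critical exponents give way to an elementary
proof that the two-arm probability is polynomially smaller than the square of
the one-arm probability.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider site percolation on the triangular lattice $\Z+e^{i\pi/3}\Z$, in which
the sites are independently white (open) or black (closed), each with
probability $1/2$. This is the critical density, and almost surely all clusters
are finite. In dynamical percolation, introduced by H\"aggstr\"om, Peres and
Steif~\cite{HPS} and independently by Benjamini, one starts from such a
configuration $\omega_0$ and lets every site change color at rate $1/2$,
independently of the others. Each $\omega_t$ then has the law of $\omega_0$, so
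the times at which an infinite cluster exists form a null set. The main theorem
of Schramm and Steif~\cite[Theorem 1.3]{SS} is that there are such times
nevertheless.

\begin{theorem}\label{t.main}
With probability one, there is a $t\in[0,1]$ for which $\omega_t$ has an
infinite white cluster.
\end{theorem}

Our purpose is to give an elementary proof. Let $A(r,R)$ be the event that a
white path crosses the annulus $r<|v|\le R$, and let $\alpha(r,R)$ be its
probability. Let $\alpha_2(r,R)$ be the probability that there are crossings of
both colors. The inner radius is omitted when it is $0$. As in~\cite{SS},
Theorem~\ref{t.main} follows by the second moment method from an integrable
bound on correlations.

\begin{theorem}\label{t.corr}
There are $\gamma<1$ and $C<\infty$ such that for all integers $R\ge1$ and all
$t\in(0,1]$,
\[
\P\bigl[\omega_0\in A(R),\ \omega_t\in A(R)\bigr]\le C\,t^{-\gamma}\,\alpha(R)^2 .
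\]
\end{theorem}

Informally, the method of~\cite{SS} shows that in time $t$ the arm decorrelates
outside the radius $r$ at which $\alpha_2(r)\approx t^2$. The part of the arm
inside that radius contributes a factor of at most $1/\alpha(r)$ to the
correlation. The Harris inequality gives $\alpha_2(r)\le\alpha(r)^2$, which
bounds this factor by $1/t$. That just fails to be integrable, and the following
improvement supplies what is missing.

\begin{theorem}\label{t.strict}
There are $\eps>0$ and $C<\infty$ such that for all integers $R\ge1$ and
$0\le r\le R$,
\[
\alpha_2(r,R)\le C\Bigl(\frac{r+1}{R}\Bigr)^{\eps}\alpha(r,R)^2 .
\]
\end{theorem}

These three statements are known; the contribution lies in the proofs.
In~\cite{SS} the improvement comes from the exponents $5/48$ and $1/4$
of~\cite{LSW,SW}, and hence from Smirnov's theorem and SLE. Section~9
of~\cite{SS} observes that an inequality like Theorem~\ref{t.strict} could be
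used in their place. That inequality was proved without exponents by Ramanan
Radhakrishnan and Tassion~\cite{RT}, using the stability of four-arm
probabilities under noise, and by Gassmann and Manolescu~\cite{GM}, using a
monotone coupling and separation of arms. Garban, Pete and Schramm~\cite{GPS}
and Tassion and Vanneuville~\cite{TV} gave other proofs of
Theorem~\ref{t.main}, with much sharper conclusions. They go through the
spectral sample and through differential inequalities, respectively, and both
depend on the theory of four-arm events and on arm separation in the sense of
Kesten~\cite{K87}.

Two observations let us do without these tools.

The first concerns Theorem~\ref{t.strict}. We compare two arms in one
configuration with a white arm in a configuration $x$ and a black arm in an
independent configuration $y$. At each scale, with probability bounded below,
the arm of $x$ is forced through one channel and the arm of $y$ through another
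channel that cuts across the first. An adaptive form of the Harris inequality
shows that all such pairs $(x,y)$ may be discarded. Each configuration is
conditioned on just one arm, so no arms have to be separated.

The second concerns the algorithm that yields decorrelation. The analysis of the
white crossing event in~\cite{SS} involves a radial interface, a branched double
cover and the half-plane exponent. We ask instead for a crossing of
\emph{either} color, which at most doubles the probability. This event fails
exactly when a closed interface in the annulus surrounds the origin. Such an
interface meets every ray, so it is enough to follow the interfaces that meet one
random ray, abandoning any that leave the annulus. No boundary estimates are
needed.

Section~\ref{s.alg} proves two general inequalities about algorithms, and
Section~\ref{s.back} collects the percolation background. The two observations
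are carried out in Sections~\ref{s.strict} and~\ref{s.ray}.
Theorems~\ref{t.corr} and~\ref{t.main} are deduced in Section~\ref{s.times}.

\section{Two inequalities for algorithms}\label{s.alg}

\subsection{Background on algorithms}

Let $V$ be a finite set, and give $\{-1,1\}^V$ the uniform measure. An
\textbf{algorithm} reads bits of an input $x$ one at a time, using the values
seen so far to choose a new bit or to stop. Let $J=J(x)$ be the set of bits it
reads. Its \textbf{record} consists of $J$ and the values of $x$ on $J$. For a
second configuration $z$, define
\[
x\on z:=\begin{cases}x&\text{on }J(x),\\ z&\text{off }J(x).\end{cases}
\]
The inputs with the same record as $x$ are exactly those that agree with $x$ on
$J(x)$. Hence, if $x$ and $z$ are independent and uniform, then $x\on z$ has the
same record as $x$, and the two have the same conditional law given that record.
In particular, $x\on z$ is uniform.

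A \textbf{randomized algorithm} is an algorithm chosen at random, independently
of the input. It \textbf{determines} a function $f$ if $f(x)$ can always be
computed from the record. Its \textbf{revealment} is $\max_{v}\P[v\in J]$.

\subsection{Revealment and decorrelation}

The first inequality is a consequence of~\cite[Theorem 1.8]{SS}. We include a
proof, which is a condensed form of the argument there and loses a factor
of~$2$.

\begin{lemma}\label{l.reveal}
If $f:\{-1,1\}^V\to\mathbb R$ is determined by a randomized algorithm of
revealment $\delta$, then for $t>0$,
\[
\E\bigl[f(\omega_0)f(\omega_t)\bigr]\le\E[f]^2+2\,\delta\,t^{-2}\,\E[f^2].
\]
\end{lemma}

\begin{proof}
Expand $f=\sum_{S\subseteq V}\hat f(S)\chi_S$ in the orthonormal basis
$\chi_S(x)=\prod_{v\in S}x_v$, and put $f_k=\sum_{|S|=k}\hat f(S)\chi_S$. Fix
$k\ge1$, and let $x,z$ be independent and uniform. The average of
$\chi_S(x\on z)\chi_{S'}(z)$ over $z$ vanishes unless $S'=S\setminus J$. When
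$|S|=|S'|$, this means that $S'=S$ and $S\cap J=\emptyset$. Therefore
\[
\E\bigl[f_k(x\on z)f_k(z)\bigr]=\sum_{|S|=k}\hat f(S)^2\,\P[S\cap J=\emptyset]
\ge(1-k\delta)\|f_k\|^2,
\]
and so $\E\bigl[(f_k(x\on z)-f_k(z))^2\bigr]\le2k\delta\|f_k\|^2$. Now
$f(x\on z)=f(x)$ is independent of $z$, and $\E[f_k]=0$. By Cauchy--Schwarz,
\[
\|f_k\|^2=\E\bigl[f(x\on z)\,(f_k(x\on z)-f_k(z))\bigr]
\le\|f\|\,\sqrt{2k\delta}\,\|f_k\| .
\]
Thus $\|f_k\|^2\le2k\delta\,\E[f^2]$. Since
$\E[\chi_S(\omega_0)\chi_{S'}(\omega_t)]=e^{-t|S|}1_{S=S'}$, we have
$\E[f(\omega_0)f(\omega_t)]=\E[f]^2+\sum_{k\ge1}e^{-kt}\|f_k\|^2$. The lemma
follows from $\sum_k ke^{-kt}=(2\sinh(t/2))^{-2}\le t^{-2}$.
\end{proof}

\subsection{An adaptive Harris inequality}

For a deterministic algorithm $T$, let $f^T(z)$ be the average of $f(x\on z)$
over $x$. If $f$ is increasing, then so is $f^T$. When $T$ reads every bit,
$f^T=\E[f]$ and the next lemma is the Harris inequality. The lemma is closely
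related to the decision tree Harris--Kleitman inequality of
Gladkov~\cite[Section 3]{G}. Resampling the bits in the order in which they are
read is also the idea behind the inequality of O'Donnell, Saks, Schramm and
Servedio~\cite{OSSS}.

\begin{lemma}\label{l.harris}
If one of $f,g$ is increasing and the other is decreasing, then
$\E[fg]\le\E[f^Tg]$.
\end{lemma}

\begin{proof}
We use induction on $|V|$. If $T$ reads nothing, then $f^T=f$. Otherwise, let
$v$ be the first bit read. Let $f_\pm,g_\pm$ be the functions on
$\{-1,1\}^{V\setminus\{v\}}$ obtained by setting this bit to $\pm1$, and let
$T_\pm$ be the corresponding continuations of $T$. Put $\bar f=(f_++f_-)/2$ and
$\bar g=(g_++g_-)/2$. Then $f^T=(f_+^{T_+}+f_-^{T_-})/2$, which does not depend
on the bit $v$. The induction hypothesis, applied to $f_\pm$ and $\bar g$, gives
\[
\E[f^Tg]=\E[f^T\bar g]\ge\E[\bar f\bar g]
=\E[fg]-\tfrac14\E\bigl[(f_+-f_-)(g_+-g_-)\bigr]\ge\E[fg].\qedhere
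\]
\end{proof}

\section{Percolation preliminaries}\label{s.back}

We identify each site with its closed hexagon in the dual grid, and white with
$+1$. The letters $c,C$ denote positive absolute constants that may change from
line to line. For integers $0\le r<R$, let $D(r,R)$ be the set of sites with
$r<|v|\le R$. A \textbf{crossing} of $D(r,R)$ is a path in it that starts next to
a site with $|v|\le r$ and ends next to a site with $|v|>R$. This makes precise
the definitions of $A$, $\alpha$ and $\alpha_2$. When $r\ge R$, we set
$\alpha(r,R)=\alpha_2(r,R)=1$.

We assume the following two classical results; see~\cite{K82,BR}.
\begin{itemize}
\item \emph{Harris.} Under a product measure, two increasing events, or two
decreasing events, are nonnegatively correlated.
\item \emph{RSW.} Fix a quadrilateral with piecewise smooth sides, or a round
annulus, and dilate it by $m$. The probability that it contains a white path
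between two prescribed opposite sides, respectively a white circuit around the
hole, is bounded away from $0$ for all large $m$. The same holds for black.
\end{itemize}
(The second is the usual statement for rectangles, applied to a finite chain of
rectangles and combined with the first.)

A standard consequence is that
\begin{equation}\label{e.glue}
\alpha(r)\,\alpha(r,R)\le\alpha(r)\,\alpha(2r,R)\le C\,\alpha(R),
\qquad 1\le r\le R .
\end{equation}
Indeed, the arms are joined by white circuits in $D(\lfloor r/2\rfloor,r)$ and
$D(2r,4r)$ together with a white crossing of $D(\lfloor r/2\rfloor,4r)$. For
bounded $r$, ask instead that all of $D(0,4r)$ be white. By Harris and RSW, this
costs only a constant factor. Taking $R=r+1$ shows that
$\alpha(r)\le C\alpha(r+1)$, which is clear for $r=0$ as well.

A \textbf{loop} of $D(r,R)$ is a simple cycle in the hexagonal grid that surrounds
$0$ and each of whose edges lies between a white and a black hexagon of $D(r,R)$.
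The hexagons along one side of a loop form a connected white set, and those along
the other side form a connected black set.

\begin{lemma}\label{l.loop}
The annulus $D=D(r,R)$ has a loop if and only if it has no monochromatic
crossing.
\end{lemma}

\begin{proof}
Sites with $|v|\le r$ can be joined to $0$, and sites with $|v|>R$ to infinity,
by paths avoiding $D$. So a loop separates the former from the latter, and every
crossing changes color where it passes through the loop.

Conversely, suppose that there is no monochromatic crossing. Let $U$ consist of
the sites with $|v|\le r$ and all monochromatic clusters of $D$ adjacent to
them. The outer boundary of $U$ is a simple cycle surrounding $0$. Each of its
edges lies between some $u\in U$ and some $w\notin U$. We have $u\in D$, because
$U$ contains all neighbors of sites with $|v|\le r$. We have $w\in D$, because
the cluster of $u$ does not cross $D$. Finally, $u$ and $w$ have different
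colors, because $w\notin U$.
\end{proof}

We also need a familiar lower bound for two arms.

\begin{lemma}\label{l.lower}
For $1\le d\le m$, we have $\alpha_2(d,m)\ge c\,d/m$.
\end{lemma}

\begin{proof}
Assume $d<m$. By RSW, with probability at least $c$ there is no black crossing
of $D(m,2m)$ and no white crossing of $D(2m,3m)$. Then $D(m,3m)$ has a loop,
which passes between two sites $j,j+1$ of the positive real axis. The sides of
the loop join these two sites, by paths of opposite colors, to sites in
$(-\infty,-m)$. If $v$ is the largest multiple of $d$ not exceeding $j$, it
follows that $v+D(d,m)$ has crossings of both colors. There are at most $4m/d$
possible values of $v$, and a union bound finishes the proof.
\end{proof}

\section{Two arms versus one arm}\label{s.strict}

In this section we prove Theorem~\ref{t.strict}. As in~\cite{GM}, we gain a
constant factor at each scale.

Fix $0\le r<R$, and write $A=A(r,R)$. Let $m_0$ be a large absolute integer. A
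\textbf{scale} is a number $m=m_0(r+1)7^j$ with $j\in\{0,1,\dots\}$ and
$7m\le R$. The number $n$ of scales satisfies
\begin{equation}\label{e.scales}
n\ge\log_7\frac{R}{r+1}-C,
\end{equation}
and the corresponding annuli $D(m,7m)$ are disjoint subsets of $D(r,R)$.

At scale $m$, use the spiral coordinates $(s,\varphi)$ given by
\[
v=m\,s\,e^{i(\varphi+s-4)},\qquad s>0,\quad -\pi<\varphi\le\pi .
\]
Define the middle annulus and a channel through it by
\[
M_m:=D(3m,5m),\qquad Q_m:=\{v\in M_m:|\varphi|\le1/2\},
\]
and let $Q_m^*$ be the reflection of $Q_m$ in the real axis. Both channels lie in
the sector $|\arg v|\le3/2$. The channel $Q_m$ leaves the inner circle below the
real axis and reaches the outer circle above it, while $Q_m^*$ does the
opposite. By planarity,
\begin{equation}\label{e.meet}
\text{a crossing of $M_m$ in $Q_m$ and a crossing of $M_m$ in $Q_m^*$ share a site.}
\end{equation}

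By a white cluster of $M_m$ we mean a component of the set of white sites of
$M_m$. Let $G_m$ be the event that no white cluster of $M_m$ both meets
$M_m\setminus Q_m$ and contains a crossing of $M_m$.

\begin{lemma}\label{l.channel}
There is an absolute constant $c_0\in(0,1)$ such that for every scale $m$ and
every coloring $\xi$ of $D(r,R)\setminus D(m,7m)$,
\[
\P[A\cap G_m\mid\xi]\ge c_0\,\P[A\mid\xi].
\]
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1,yscale=0.65]
\fill[gray!25] (-1.4,3) rectangle (1.4,5);
\draw[gray] (-5,1) rectangle (5,7);
\draw[gray] (-5,3)--(5,3) (-5,5)--(5,5);
\draw[very thick] (-5,2.5)--(5,2.5) (-5,5.5)--(5,5.5) (0,1)--(0,7);
\draw[very thick,dashed] (-1.05,3)--(-1.05,5) (1.05,3)--(1.05,5)
  (-5,4)--(-1.05,4) (1.05,4)--(5,4);
\foreach \s in {1,3,5,7} \node[left] at (-5,\s) {$s=\s$};
\node at (0.52,4) {$Q_m$};
\end{tikzpicture}
\caption{The white paths of $W$ (solid) and the black paths of $B$ (dashed) in
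spiral coordinates. The left and right sides are identified.}\label{f.channel}
\end{figure}

\begin{proof}
Consider the following three events; see Figure~\ref{f.channel}.
\begin{itemize}
\item $A':=A(r,3m)\cap A(5m,R)$.
\item $W$: each of $D(2m,3m)$ and $D(5m,6m)$ contains a white circuit around $0$,
and $D(m,7m)$ has a white crossing within $|\varphi|\le1/4$.
\item $B$: the annulus $M_m$ has a black crossing within $1/4<\varphi\le1/2$ and
another within $-1/2\le\varphi<-1/4$, and these are joined by a black path in
$M_m\cap\{|\varphi|>1/4\}$.
\end{itemize}
Clearly $A'\cap W\subseteq A\subseteq A'$. Also $B\subseteq G_m$. Indeed, the two
black crossings confine any white cluster meeting $M_m\setminus Q_m$ to the part
of $M_m$ that goes the long way around the origin between them. In that part,
the third black path blocks every white crossing.

The events $W$ and $B$ depend only on $D(m,7m)$, and they have probability at
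least $c$ by RSW and Harris. Moreover, $B$ depends only on
$M_m\cap\{|\varphi|>1/4\}$, while $A'$ and $W$ are increasing and do not depend on
those sites. Hence
\[
\P[A\cap G_m\mid\xi]\ge\P[A'\cap W\mid\xi]\,\P[B]
\ge\P[A'\mid\xi]\,\P[W]\,\P[B]\ge c_0\,\P[A\mid\xi].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.strict}]
The case $r=R$ is trivial, so let $r<R$. Let $T$ be the following algorithm. For
each scale $m$, read all of $M_m\setminus Q_m$, and then keep reading sites of
$M_m$ adjacent to a white site of $M_m$ already read, until none is left. This
uncovers exactly those white clusters of $M_m$ that meet $M_m\setminus Q_m$, so
the record determines whether $G_m$ holds. We claim that
\begin{equation}\label{e.force}
x\in G_m,\ \ x\on z\in A\quad\Longrightarrow\quad
z\text{ has a white crossing of $M_m$ in $Q_m$.}
\end{equation}
To see this, take a white crossing of $M_m$ in $x\on z$. If one of its sites was
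read, then so were that site's neighbors along the crossing, and hence the whole
crossing was read. This is impossible when $x\in G_m$. So the crossing avoids
$J(x)$, which means that it lies in $Q_m$ and is white in $z$.

Define $A^*$, $G_m^*$, $T^*$ and $\on^*$ by reflecting in the real axis and
exchanging the colors. Thus $A^*$ is the event that $D(r,R)$ has a black
crossing. Let $x,y,z$ be independent uniform colorings of $D(r,R)$. Two
applications of Lemma~\ref{l.harris} give
\[
\alpha_2(r,R)=\E[1_A1_{A^*}]\le\E\bigl[(1_A)^T(1_{A^*})^{T^*}\bigr]
=\P\bigl[x\on z\in A,\ y\on^*z\in A^*\bigr].
\]
Condition on $x$ and $y$. If $(x,y)\in G_m\times G_m^*$ for some $m$, the last
event is impossible: by~\eqref{e.force}, its mirror image and~\eqref{e.meet}, some
site would be both white and black in $z$. Otherwise, we apply the Harris
inequality in $z$ and bound its conditional probability by
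\[
\P[x\on z\in A\mid x]\;\P[y\on^*z\in A^*\mid y]
=\P\bigl[x\in A,\ y\in A^*\bigm|\text{the two records}\bigr].
\]
Since the records determine which of the two cases occurs, averaging yields
\begin{equation}\label{e.discard}
\alpha_2(r,R)\le\P\bigl[x\in A,\ y\in A^*,\
(x,y)\notin G_m\times G_m^*\text{ for every scale }m\bigr].
\end{equation}

Now fix one scale $m$, and condition on $x$ and $y$ outside $D(m,7m)$. This
determines the constraints at all other scales and leaves $x$ and $y$
independent. By Lemma~\ref{l.channel} and its mirror image, the constraint at
scale $m$ multiplies the conditional probability of $\{x\in A,\,y\in A^*\}$ by at
most $1-c_0^2$. Removing the constraints from~\eqref{e.discard} one at a time, we
obtain
\[
\alpha_2(r,R)\le(1-c_0^2)^n\,\alpha(r,R)^2 .
\]
Together with~\eqref{e.scales}, this proves the theorem.
\end{proof}

From now on, $\eps$ is the constant of Theorem~\ref{t.strict}. We will use the
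theorem in the following form.

\begin{corollary}\label{c.two}
For integers $m\ge1$ and $0\le d\le m$,
\[
\alpha_2(d)\le C\,\frac{m^{1-\eps}}{d+1}\,\alpha(m)^2 .
\]
In particular, $1/m\le C\,\alpha(m)^2$.
\end{corollary}

\begin{proof}
For $d\ge1$, Lemma~\ref{l.lower}, Theorem~\ref{t.strict} and~\eqref{e.glue} give
in turn
\[
c\,\frac dm\,\alpha_2(d)\le\alpha_2(d)\,\alpha_2(d,m)
\le C\,m^{-\eps}\alpha(d)^2\alpha(d,m)^2\le C\,m^{-\eps}\alpha(m)^2 .
\]
The case $d=0$, which contains the last assertion, follows from the case $d=1$
because $\alpha_2(1)>0$.
\end{proof}

\section{An algorithm for the annulus}\label{s.ray}

Let $f_r^R$ be the indicator of the event that $D(r,R)$ has a monochromatic
crossing, of either color. Then $\E[f_r^R]\le2\alpha(r,R)$.

\begin{theorem}\label{t.ray}
For $1\le r<R$, the function $f_r^R$ is determined by a randomized algorithm
whose revealment is at most $C\,r^{-\eps/2}\,\alpha(r)\,\alpha(R)$.
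\end{theorem}

\begin{proof}
Choose a ray $L$ from the origin with uniformly distributed direction. For
$\rho=R-1,R-2,\dots,r$ in turn, perform the following steps, which we call stage
$\rho$.
\begin{enumerate}
\item Read all unread hexagons of $D(\rho,R)$ that meet $L$.
\item As long as some unread hexagon of $D(\rho,R)$ has both a white and a black
neighbor that have been read, read it.
\item If the hexagons read so far exhibit a loop, stop and output $0$.
\end{enumerate}
If no stage finds a loop, output $1$.

Any loop of $D(\rho,R)$ has an edge that meets $L$, and both hexagons on that
edge have been read after step~1. Step~2 then reads the hexagons on each
successive edge of the loop. So stage $\rho$, if reached, finds a loop exactly
when $D(\rho,R)$ has one. By Lemma~\ref{l.loop}, the output is $f_r^R$.

To bound the revealment, fix $v\in D(r,R)$ and put
\[
m:=\lceil|v|\rceil,\qquad h:=\operatorname{dist}(v,L),\qquad
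d:=\max\{\lfloor h\rfloor-1,\,0\},
\]
where distances are measured from the center of the hexagon. Then $r<m\le R$ and
$d\le m$. Suppose that $v$ is read. This has two consequences.

First, if $2m<R$, then stage $2m$ ended without finding a loop, so $f_{2m}^R=1$.

Second, if $d\ge1$, then $v+D(0,d)$ has crossings of both colors. Indeed, by
induction on the order of reading, every hexagon read is joined by a path of its
own color to a hexagon meeting $L$. The centers of the hexagons meeting $L$ are
at distance more than $h-1\ge d$ from $v$. So $v$ was read in step~2, and the
paths from its white and black neighbors contain the required crossings.

The sets $D(2m,R)$ and $v+D(0,d)$ are disjoint. Using independence, and then
Corollary~\ref{c.two} and~\eqref{e.glue}, we get
\[
\P[v\in J\mid L]\le2\,\alpha(2m,R)\,\alpha_2(d)
\le C\,\alpha(R)\,\alpha(m)\,\frac{m^{1-\eps}}{d+1}.
\]
Since the direction of $L$ is uniform, $\P[d+1\le k]\le Ck/m$ for $k\ge1$. Summing
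over dyadic values of $k$ gives $\E[1/(d+1)]\le C(\log m)/m$. Therefore
\[
\P[v\in J]\le C\,\alpha(R)\,\alpha(m)\,m^{-\eps}\log m
\le C\,\alpha(R)\,\alpha(r)\,r^{-\eps/2}.\qedhere
\]
\end{proof}

\section{Existence of exceptional times}\label{s.times}

What remains is the second moment argument, for which we
follow~\cite[Section 5]{SS}.

\begin{proof}[Proof of Theorem~\ref{t.corr}]
Set $\gamma:=2/(2+\eps)$. Let $r$ be the least positive integer such that
$\alpha(r)\le t^\gamma$ or $r=R$. Then
$\alpha(r)\ge c\,\alpha(r-1)\ge c\,t^\gamma$. If $r=R$, the probability in
question is at most $\alpha(R)\le Ct^{-\gamma}\alpha(R)^2$, as required.

Suppose that $r<R$, so that $\alpha(r)\le t^\gamma$. If $A(R)$ holds at times $0$
and $t$, then $\omega_0\in A(r)$ and $f_r^R(\omega_0)=f_r^R(\omega_t)=1$. These
two requirements involve disjoint sets of sites. By Lemma~\ref{l.reveal},
Theorem~\ref{t.ray} and~\eqref{e.glue},
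\begin{align*}
\P\bigl[\omega_0,\omega_t\in A(R)\bigr]
&\le\alpha(r)\Bigl(4\,\alpha(r,R)^2
 +C\,t^{-2}r^{-\eps/2}\alpha(r)\,\alpha(R)\,\alpha(r,R)\Bigr)\\
&\le C\,\alpha(R)^2\Bigl(\alpha(r)^{-1}+t^{-2}r^{-\eps/2}\alpha(r)\Bigr).
\end{align*}
The first term in the last bracket is at most $Ct^{-\gamma}$. By
Corollary~\ref{c.two}, $r^{-\eps/2}\le C\alpha(r)^\eps$, so the second term is at
most $Ct^{-2+\gamma(1+\eps)}=Ct^{-\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $I_R:=\{t\in[0,1]:\omega_t\in A(R)\}$, and let $X_R$ be its Lebesgue measure.
Then $\E[X_R]=\alpha(R)$. By stationarity and Theorem~\ref{t.corr},
\[
\E[X_R^2]\le C\,\alpha(R)^2\int_0^1\!\!\int_0^1|t-t'|^{-\gamma}\,dt\,dt'
\le C\,\alpha(R)^2 .
\]
Hence $\P[I_R\ne\emptyset]\ge\E[X_R]^2/\E[X_R^2]\ge c$ for every $R$. The sets
$I_R$ decrease with $R$, so with probability at least $c$ they are all nonempty.
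On that event, their closures have a common point $t\in[0,1]$, by compactness.

Almost surely, each site changes color only finitely often in bounded time, and no
two sites change at the same moment. Let $\omega'$ be obtained from $\omega_t$ by
making white the site, if there is one, that changes at time $t$. For each $R$,
every site of $D(0,R)$ that is white at a time sufficiently close to $t$ is white
in $\omega'$. Thus $\omega'\in A(R)$ for all $R$, and one of the six neighbors of
the origin lies in an infinite white cluster of $\omega'$. Deleting one site from
an infinite cluster leaves an infinite cluster, so $\omega_t$ has one too.

The event of the theorem therefore has positive probability. (For its
measurability, see~\cite{HPS}.) It is unaffected by changing the trajectories of
finitely many sites, and these trajectories are independent. By Kolmogorov's
zero-one law, its probability is $1$.
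\end{proof}

\section{Some remarks and questions}

\begin{enumerate}
\item The value of $1-\gamma$ obtained here comes from RSW constants and is very
small. The proof gives the existence theorem in full, but not the numerical bounds
of~\cite{SS} on the Hausdorff dimension of the set of exceptional times, nor the
exact value $31/36$ found in~\cite{GPS}. Those results use the critical
exponents.
\item Section~\ref{s.strict} is needed because of the power $t^{-2}$ in
Lemma~\ref{l.reveal}. Does that lemma hold for $t\le 1$ with $Ct^{-\kappa}$ in
place of $2t^{-2}$, for some $\kappa<2$? This is a weak form of a question raised
in~\cite{SS}.
\end{enumerate}

\end{document}
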